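\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\Z{{\mathbb Z}}
\def\X{{\cal X}}
\def\F{{\cal F}}
\def\one{{\bf 1}}
\def\a{\alpha}
\def\vep{\varepsilon}
\def\proof{\noindent{\bf Proof. }}
\def\qed{\hfill$\square$\medskip}

\title{Fluctuations of the blocking shock for asymmetric\\ exclusion processes with long jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An exclusion process on $\Z$ with positive drift has no invariant blocking
measure when its backward jumps have infinite variance. We determine what
happens instead, for monotone jump kernels whose backward tail decays like
$z^{-1-\a}$ with $1<\a<2$. Starting from a step, the shock between the empty
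and the full region stays sharp, while its position fluctuates on the
subdiffusive scale $t^{1-\a/2}$. The scaling limit is an explicit Gaussian
process, whose increments at late times are those of fractional Brownian
motion with Hurst index $1-\a/2$. The proof combines the basic coupling with
the height coupling of Ferrari, Lebowitz and Speer.

\medskip\noindent
{\bf Key words:} exclusion process, long jumps, blocking measure, shock,
second class particle, fractional Brownian motion.

\noindent{\bf AMS Classification:} Primary: 60K35. Secondary: 60F05, 60G22.
\end{abstract}

\section{Introduction}

Let $p$ be a probability on $\Z\setminus\{0\}$, and let $\eta_t$ be the
exclusion process on $\{0,1\}^\Z$ generated by
\begin{equation}
{\cal L}f(\eta)=\sum_{x,y}p(y-x)\,\eta(x)(1-\eta(y))\,[f(\eta^{x,y})-f(\eta)],
\end{equation}
where $\eta^{x,y}$ is $\eta$ with the values at $x$ and $y$ exchanged. We
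identify a configuration with its set of occupied sites. The {\it blocking
configurations} form the countable set $\X=\bigcup_n\X_n$, where
\begin{equation}
\X_n=\Big\{\eta:\ \sum_{x\le n}\eta(x)=\sum_{x>n}(1-\eta(x))<\infty\Big\}.
\end{equation}
Unless we say otherwise, the process starts from the step
$\eta_0(x)=\one\{x\ge1\}$, which lies in $\X_0$.

Suppose that $p$ has a positive mean. If there is an invariant {\it blocking
measure}, that is, one carried by $\X$, then the shock between the empty and
the full region stays near the origin. Such measures are explicit for nearest
neighbor jumps \cite{L}. Ferrari, Lebowitz and Speer \cite{FLS} obtained them
for further kernels by a coupling which preserves the order of height
functions, and Bramson and Mountford \cite{BM} obtained them for all kernels of
finite range. Bramson, Liggett and Mountford \cite{BLM} showed that there is
none if $\sum_{z>0}z^2p(-z)=\infty$, and that this criterion is sharp for a
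class of monotone kernels; see \cite{BL} for a summary. Their theorem does not
say whether the shock then spreads out or wanders, on what scale, or with what
law. We answer these questions under the following assumptions:
\begin{align}
&p(z)\text{ and }p(-z)\text{ are nonincreasing in }z\ge1;\label{mono}\\
&p(-z)\sim a\,z^{-1-\a},\quad p(z)=O(z^{-1-\a})\quad(z\to\infty),
 \qquad a>0,\ 1<\a<2;\label{tail}\\
&m:=\sum_z z\,p(z)>0.\label{drift}
\end{align}
They hold for the usual long jump kernel $p(\pm z)=a_\pm z^{-1-\a}$ with
$a_+>a_->0$. They also allow nearest neighbor forward jumps combined with long
backward jumps.

The {\it height} of $\eta\in\X$ at a real $x$ is $h(x)=\sum_{y\le x}\eta(y)$.
We write $h_t$ for the height of $\eta_t$, and define the {\it shock position}
$Z_t$ as the smallest integer minimizing $h_t(x)-x/2$. A site $y$ is {\it
misplaced with respect to $z$} if it is occupied and $y\le z$, or empty and
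$y>z$. When no $z$ is mentioned we mean $z=Z_t$. Put
\begin{equation}
H=1-\frac\a2,\qquad \sigma^2=\frac{a\,m^{1-\a}}{\a(\a-1)(2-\a)}.
\end{equation}

\begin{thm}\label{main}
Assume \eqref{mono}--\eqref{drift}, and let $N\to\infty$.
\begin{enumerate}
\item[(a)] For all $\vep,K>0$, with probability $1-O(N^{-K})$ the following
holds for all $t\le N$ and $L\ge1$: at time $t$, at most $N^\vep L^{2-\a}$
sites within distance $L$ of $Z_t$ are misplaced.
\item[(b)] The finite dimensional distributions of $(N^{-H}Z_{Nt})_{t\ge0}$
converge to those of the centered Gaussian process $G$ with
\begin{equation}\label{cov}
\E\,G_sG_t=\sigma^2\big[\,2t^{2H}-(t-s)^{2H}-(t+s)^{2H}\big],\qquad s\le t.
\end{equation}
\item[(c)] The same limit holds for a second class particle placed initially
at the step.
\item[(d)] If $x_N/N^H\to u$, the law of $\eta_N(x_N+\cdot)$ converges to the
measure which gives mass $\P(G_1<u)$ to the full configuration and the
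remaining mass to the empty one.
\end{enumerate}
\end{thm}

As $T\to\infty$, the process $G_{T+t}-G_T$ converges to $\sqrt2\,\sigma$ times
a standard fractional Brownian motion with Hurst index $H$. Every
$H\in(0,1/2)$ occurs.

For nearest neighbor jumps, shocks between two intermediate densities are
known to be sharp \cite{FKS}. They move diffusively if the initial data are
Bernoulli \cite{FF} and, in the totally asymmetric case, on the scale
$t^{1/3}$ if the data are deterministic \cite{FN}. For long jumps, the
hydrodynamic limit and the equilibrium density fluctuations are studied in
\cite{SS} and \cite{GJ}. We know of no earlier limit theorem for the
fluctuations of a shock in a model with long jumps.

The mechanism here is different from those in \cite{FF,FN}. A long backward
jump across the shock creates a hole in the full region and a particle in the
empty one, and both travel back at speed $m$. The arrival of the hole moves the
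shock one step to the right, and the arrival of the particle moves it one step
to the left. Thus $Z_t$ should be a signed count of the pairs of which exactly
one member has arrived, as in the infinite source Poisson model of \cite{MRRS}.
The difficulty is that the particles in flight interact. One expects the
interaction to change their number by order $t^{3-2\a}$, which exceeds $t^H$
when $\a<4/3$, so they cannot be replaced by independent walks. We show instead
that the interaction contributes a negligible {\it variance}. The monotonicity
\eqref{mono} is needed for this. We do not treat the endpoint $\a=2$, or
convergence in path space.

Sections~\ref{Con} and~\ref{Ord} set up the two couplings, and
Section~\ref{Mark} contains estimates for a marked particle in an arbitrary
environment. Sharpness of the shock is proved in Section~\ref{Sharp} and used
in Section~\ref{Disc} to follow discrepancies. Section~\ref{Res} contains the
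main result, an approximation of $Z_t$ by a Poisson integral, from which
Section~\ref{App} deduces Theorem~\ref{main}. An estimate for finite systems
is proved in the appendix.

\section{Construction of the process}\label{Con}

For $x\ne y$ let ${\cal N}_{x,y}$ be independent Poisson processes of rates
$p(y-x)$, with filtration $\F_t$. Their events are {\it arrows}, with tail $x$,
head $y$ and length $|y-x|$. An arrow is {\it effective} if its tail is
occupied and its head is empty, and then the particle jumps. Arrows cross a
given bond at rate $M=\sum|z|p(z)$. For any $z$, an effective arrow has an
endpoint misplaced with respect to $z$, or crosses the bond $(z,z+1)$. Hence
the total jump rate of $\eta_t$ is at most $M+2h_t(0)$, and there is no
explosion. We write $P_t$ for the semigroup.

Using the same arrows for all initial configurations gives the basic coupling
\cite{L}. It preserves inclusion and does not increase the number of {\it
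discrepancies}, the sites at which two configurations differ. Discrepancies
move along arrows, and two of opposite sign disappear when an arrow joins them.
A single discrepancy is a second class particle. The map
$\eta^*(x)=1-\eta(1-x)$ preserves the dynamics and the step, so every statement
about particles has a mirror image for holes.

A {\it marked particle} is an adapted path $X_t\in\eta_t$ which moves only
along arrows touching its current position. It must follow an effective jump,
and it may or may not move along an arrow joining it to another particle. A
particle that keeps its identity is an example. A discrepancy is, while it
exists, a marked particle of one process and a marked hole of the other.

Let $S_t$ be the total length of the arrows touching $X$ up to time $t$, and
$S^d_t$ the part due to arrows of length at most $d\ge1$. These are compound
Poisson processes, and $\E S_t=2Mt$. Truncation and the exponential Chebyshev
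inequality give
\begin{align}
&\P(S_t\ge y)\le Cty^{-\a},\quad \E(S_t-y)^+\le Cty^{1-\a}
 &&(t\ge1,\ y\ge3Mt),\label{S1}\\
&\P(S^d_t\ge4Mt+y)\le e^{-y/d}&&(y\ge0).\label{S2}
\end{align}

All times lie in $[0,N]$. We omit integer parts where they are harmless. An
event holds {\it with overwhelming probability} (w.o.p.) if it fails with
probability $O(N^{-K})$ for every $K$, uniformly in its parameters.
Polynomially many such events hold simultaneously w.o.p. We write $X\lesssim Y$
if $X\le N^\vep Y$ w.o.p.\ for every $\vep>0$. Two counting facts will be used
repeatedly.
\begin{itemize}
\item[(C1)] If particles keep their identities, the arrows leaving different
particles are independent. So the number of particles that travel prescribed
distances in time $t$ is dominated by a sum of independent indicators, whose
means are the corresponding tails of $S_t$.
\item[(C2)] A sum of independent indicators with mean $\lesssim\lambda$, or a
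counting process with compensator $\lesssim\lambda$, is $\lesssim1+\lambda$.
\end{itemize}
Put $\bar N=N^{2/(\a-1)}$. By (C1) and \eqref{S1}, the number of particles that
get to the left of $-\bar N$ by time $N$ has exponential moments bounded
uniformly in $N$. The same is true of holes to the right of $\bar N$. Inside
$[-\bar N,\bar N]$, the change of a height is bounded by the number of arrows
crossing one bond. Therefore, for $q\ge1$,
\begin{equation}\label{unit}
\Big\|\sup_{s\le u\le s+1}\ \sup_x|h_u(x)-h_s(x)|\Big\|_q\le C_q\log N.
\end{equation}

\section{The order of height functions}\label{Ord}

We use the following result, which is Lemma~4.2 in the arXiv version of
\cite{FLS}, applied to two equal kernels. {\it Under \eqref{mono}, if
$\eta,\eta'\in\X_n$ and $h\le h'$, the processes started from $\eta$ and
$\eta'$ can be coupled so that $h_t\le h_t'$ for all $t$.} This is not the
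basic coupling, and it enters only through the next lemma.

Call $F:\X\to{\mathbb R}$ {\it monotone} if, for every integer $K\ge0$,
$h\le h'+K$ implies $F(\eta)\le F(\eta')+K$. Then
$|F(\eta)-F(\eta')|\le\sup|h-h'|$. The height at a given site is monotone.

\begin{lemma}\label{monot}
If $F$ is monotone, so is $P_tF$.
\end{lemma}

\proof Let $\eta\in\X_n$, $\eta'\in\X_{n'}$ and $h\le h'+K$. Looking far to the
right we see that $K'=K+n-n'\ge0$. Form $\eta''$ from $\eta'$ by adding $K$
particles far to the left and removing $K'$ particles far to the right. Then
$\eta''\in\X_n$ and $h\le h''$, so $P_tF(\eta)\le P_tF(\eta'')$. Under the
basic coupling $h''_t\le h'_t+K$, so $P_tF(\eta'')\le P_tF(\eta')+K$. \qed

The next lemma is a martingale bound of the kind familiar for growth models
\cite{K,C}.

\begin{lemma}\label{conc}
For monotone $F$, $s\le t$ and $q\ge2$,
\[\|F(\eta_t)-P_{t-s}F(\eta_s)\|_q\le C_q\sqrt{1+t-s}\,\log N.\]
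\end{lemma}

\proof Over an interval $[u,u']$ of length at most one, the increment of the
martingale $P_{t-u}F(\eta_u)$ is $g(\eta_{u'})-g(\eta_u)$ minus its conditional
mean, where $g=P_{t-u'}F$ is monotone. Apply \eqref{unit} and Burkholder's
inequality. \qed

We also compare heights with those of the invariant Bernoulli measures, in the
spirit of \cite{R}.

\begin{lemma}\label{hydro}
Uniformly in $\eta\in\X$, $x\in\Z$ and $\rho\in[0,1]$, as $\tau\to\infty$, the
quantity $\E_\eta h_\tau(x)+m\rho(1-\rho)\tau$ lies, up to an error $o(\tau)$,
between the minimum and the maximum of $h(y)-\rho(y-x)$ over
$|y-x|\le3M\tau$.
\end{lemma}

\proof For any configuration $\xi$, let $J(\xi)$ be the expected net current
across $(x,x+1)$ up to time $\tau$. It is continuous in $\xi$. If $\beta$ is
Bernoulli with density $\rho$, then $\E J(\beta)=m\rho(1-\rho)\tau$. Changing
$\xi(y)$ changes $J$ by at most $\P(S_\tau\ge|y-x|)$. So by \eqref{S1} we may,
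at a cost $o(\tau)$, make both $\eta$ and $\beta$ empty to the left of the
window $|y-x|\le3M\tau$ and full to its right. Lemma~\ref{monot}, applied to
the height at $x$, then gives
\[
J(\beta)-J(\eta)\le\max_y\big\{[h(y)-h(x)]-[h^\beta(y)-h^\beta(x)]\big\},
\]
and the same with $\eta$ and $\beta$ interchanged. The difference in braces is
constant on each side of the window. Inside it, the expected maximum of
$|h^\beta(y)-h^\beta(x)-\rho(y-x)|$ is $O(\sqrt\tau)$. Average over $\beta$.
\qed

\section{Marked particles}\label{Mark}

For a set $A$, let $A_t$ be the exclusion process started from $A$. Put
$\kappa=(\a-1)/10$. The first lemma is proved in the appendix.

\begin{lemma}\label{finite}
If $|A|\le k$ and $\tau\ge1$, then with probability at least
$1-Ck^2\tau^{-\kappa}$,
\[A_t\subset A+mt+[-\tau^{1-\kappa},\tau^{1-\kappa}]\quad\text{for all }t\le\tau.\]
\end{lemma}

Next we show that a marked particle either moves at speed $m$ or is replaced by
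a cluster which does.

\begin{lemma}\label{dich}
Let $X$ be a marked particle of an exclusion process $\xi_t$ with any initial
state, and let $I=X_0+m\tau+[-2k\tau^{1-\kappa},2k\tau^{1-\kappa}]$. With
probability at least $1-Ck^3\tau^{-\kappa}$, either $X_\tau\in I$ or
$|\xi_\tau\cap I|\ge k$.
\end{lemma}

\proof Define $B_t\subset\xi_t$ as follows. It starts from $\{X_0\}$ and evolves
as an exclusion process with the same arrows, with one exception: while
$|B|<k$, if an arrow joins $X$ to a site of $\xi\setminus B$, we just add that
site to $B$. As long as $|B_t|<k$ we have $X_t\in B_t$.

There are fewer than $k$ additions. Apply Lemma~\ref{finite} at time $0$ and
after each addition. The probability that an arrow longer than
$\tau^{1-\kappa}$ touches $X$ is at most
$C\tau^{1-\a(1-\kappa)}\le C\tau^{-\kappa}$. If none of these exceptional
events occurs, each addition, and each period between additions, increases the
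maximal distance of $B_t$ from $X_0+mt$ by at most $\tau^{1-\kappa}$. Hence
$B_\tau\subset I$. \qed

From now on $v=m/2$.

\begin{lemma}\label{sparse}
Fix $k$, and put $\Lambda=\tau^{2/(\a-1)}$. Suppose that $A\subset(x,\infty)$
satisfies $|A\cap(x,x+y]|\le k+2y/\tau$ for $0\le y\le\Lambda$. Let $Q$ be the
number of points of $A_\tau$ in $(-\infty,x+v\tau]$. Then $\E e^Q\to1$ as
$\tau\to\infty$, uniformly in $x$ and $A$.
\end{lemma}

\proof The set $A'=A\cap(x,x+4M\tau]$ has at most $k+8M$ points. By
Lemma~\ref{finite}, $A'_\tau$ lies to the right of $x+v\tau$ with probability
tending to one. Add the other points of $A$ one at a time, each as a second
class particle. The expected number of them which end at or to the left of
$x+v\tau$ is at most
\[
\E\big[k+1+2(S_\tau/\tau+v);\,S_\tau>3M\tau\big]+\E(S_\tau+v\tau-\Lambda)^+,
\]
which tends to zero by \eqref{S1}. Thus $\P(Q>0)\to0$. By (C1), $Q$ is
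dominated by a sum of independent indicators with bounded total mean, so
$\E e^{2Q}$ is bounded. \qed

\section{Sharpness of the shock}\label{Sharp}

\begin{prop}\label{sharp}
Simultaneously for all $t\le N$, all $L\ge1$ and all intervals $I$ at distance
at least $L$ from $Z_t$, the number of misplaced sites of $\eta_t$ in $I$ is
$\lesssim1+|I|L^{1-\a}$. Moreover, for each $\gamma>0$,
\begin{equation}\label{onesite}
\sup_{x,\;t\le N}\P\big(x\text{ is misplaced at time }t,\
|x-Z_t|\ge N^\gamma\big)\to0.
\end{equation}
\end{prop}

We shall dominate the misplaced particles by a Bernoulli field. Fix
$0<\gamma<1$ and $0<\vep<\gamma(\a-1)/5$. Suppose that $[0,t]$ is divided into
{\it stages} of durations $TL_{J-1},\dots,TL_1,TL_0$, in this order. Here
$L_j=2^jL_0$, $L_0\ge N^\gamma/C$, and $T$ is a constant chosen below.

Let $\zeta$ start from the empty configuration. In the stage of scale $L_j$ it
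follows the exclusion rule at arrows of length at most $D=N^{-\vep}L_j$. A
longer arrow fills its head and leaves its tail unchanged. Both mechanisms
preserve the family of Bernoulli measures. So $\zeta$ is Bernoulli at every
time, and up to the end of that stage its density is at most
\begin{equation}\label{dens}
\sum_{i\ge j}CL_i(N^{-\vep}L_i)^{-\a}\le CN^{2\vep}L_j^{1-\a}.
\end{equation}
In particular, w.o.p., at both ends of the stage
\begin{equation}\label{zeta}
|\zeta\cap I|\le N^\vep(1+|I|N^{2\vep}L_j^{1-\a})
\quad\text{for all intervals }I\subset[-\bar N,\bar N].
\end{equation}

Call the points of $\eta\setminus\zeta$ {\it exceptional particles}. No new one
is ever created. Each is, until it disappears, a marked particle of $\eta$ that
moves only along arrows of length at most $D$. The mirror construction gives a
process $\zeta'$, started full, and {\it exceptional holes}. The state is {\it
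$(z,L)$-confined} if all exceptional particles lie to the right of $z-L$ and
none of the exceptional holes lies to the right of $z+L$.

\begin{lemma}\label{stage}
The constant $T$ can be chosen so that the following holds w.o.p. If the state
at the beginning of a stage of scale $L$ is $(z,2L)$-confined, with $z$ adapted
and $|z|\le CN$, then at its end the state is $(z',L)$-confined, with $z'$
adapted and $|z'-z|\le2L$.
\end{lemma}

\proof Count time from the beginning of the stage. Let $z'$ be $z+2L$ minus the
number of particles in $(z-2L,z+2L]$. This definition is mirror symmetric, so
it suffices to confine the exceptional particles. Subtract the constant
$h_0(z-2L)$ from all heights, and move the origin to $z'$.

\smallskip\noindent{\it Step 1: heights.}
For any constants $T,C,\delta>0$ we claim that w.o.p.
\begin{equation}\label{relax}
h_u(0)\le\delta L\quad(17L/m\le u\le TL),\qquad h_{TL}(-CL)\ge-\delta L.
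\end{equation}
By \eqref{zeta}, $h_0\ge-o(L)$ within distance $O(L)$ of the origin. So the
second bound follows from Lemma~\ref{hydro} with $\rho=0$ and Lemma~\ref{conc}.

For the first, let $\phi_\lambda(x)=(x+\lambda)^2/(4\lambda)$ for
$|x|\le\lambda$, and $\phi_\lambda(x)=x^+$ otherwise. Then
$0\le\phi_\lambda''\le1/(2\lambda)$, the function $\phi_\lambda$ is increasing
and convex in $\lambda$, and
$\partial_\lambda\phi_\lambda=\phi_\lambda'(1-\phi'_\lambda)$. Since $h_0$ has
increments $0$ or $1$, we have $h_0\le\max\{x^+,\min(x+4L,4L)\}\le\phi_{16L}$.

Use time steps of length $\vartheta L$, with $\vartheta$ a small constant.
Suppose that $h_u\le\phi_\lambda+E$ within distance $3M\vartheta L$ of $x$,
where $\lambda\ge\delta L$. Lemma~\ref{hydro} with $\rho=\phi'_\lambda(x)$,
Lemma~\ref{conc} and convexity in $\lambda$ give, w.o.p.,
\[
h_{u+\vartheta L}(x)\le\phi_{\lambda-m\vartheta L}(x)+E+C\vartheta^2L/\delta+o(L).
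\]
Iterate this at most $T/\vartheta$ times, with $\lambda=\max(16L-mu,\delta L)$
at time $u$. The accumulated error is $CT\vartheta L/\delta+o(L)$. Within a
step, $h(0)$ changes by at most $2M\vartheta L$ w.o.p. Since
$\phi_{\delta L}(0)=\delta L/4$, we obtain \eqref{relax} if $\vartheta$ is
small enough.

\smallskip\noindent{\it Step 2: a Lyapunov function.}
We use the exponential of the height, as in \cite{G}. Let $k$, then $\tau$,
then $K$ be large constants. Put $\delta=1/(8\tau)$ and $b=-L/2$. For a
configuration with $h(0)\le\delta L$ define
\[
w(u)=\begin{cases}\exp\{h(b+u\tau)-\delta L\},&u<0,\\1,&u\ge0,\end{cases}
\qquad V(u)=\int_u^\infty w(s)e^{-s}\,ds.
\]
Since $w$ is nondecreasing and at most one,
\begin{equation}\label{Vprop}
w(u)e^{-u}\le V(u)\le e^{-u},\qquad
V(u-\Delta)\le e^\Delta V(u)\quad(\Delta\ge0).
\end{equation}
For an exceptional particle at $X$ put $U=\min\{(X-b)/\tau,0\}$. Primes will
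denote quantities after a further time $\tau$. Let ${\cal G}$ be the event that
the particle then still exists and that $h'(0)\le\delta L$. We claim that, with
$\theta=1/D$ and $N$ large,
\begin{equation}\label{lyap}
\E\big[V'(U')^\theta;{\cal G}\big]\le e^{-\theta v/2}\,V(U)^\theta+C.
\end{equation}

Take $u<-v$ and $x=b+u\tau$. Let $n$ be the least nonnegative integer with
$h(x+y)-h(x)-n\le k+2y/\tau$ for all $0\le y\le\Lambda$. Remove from
$\eta\cap(x,\infty)$ its $n$ leftmost points, and call the rest $A$.
Lemma~\ref{sparse} applies to $A$, and the basic coupling gives
$h'(x+v\tau)\le h(x)+n+Q$. By the minimality of $n$, and since $x+\Lambda\le0$,
\[
e^{h(x)+n-\delta L}\le w(u)+e^{1-k}\sup_{s\ge u}w(s)e^{-2(s-u)}
\le w(u)+2e^{1-k}\int_u^\infty w(s)e^{-2(s-u)}\,ds.
\]
Multiply by $e^{-u-v}\E e^Q$ and integrate over $U<u<-v$. For $k$ and $\tau$
large this gives
\begin{equation}\label{env}
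\E\big[V'(U+v);{\cal G}\big]\le1+e^{-7v/8}V(U).
\end{equation}

Let $\Delta=v+S^D_\tau/\tau$. On ${\cal G}$ we have $U'\ge U+v-\Delta$, and
hence $V'(U')\le e^\Delta V'(U+v)$. If $V(U)<K$, then \eqref{lyap} follows from
this, \eqref{env} and H\"older's inequality.

Suppose that $V(U)\ge K$. Then $U<-3v$, and the right side of \eqref{env} is at
most $e^{-3v/4}V(U)$. Apply Lemma~\ref{dich}, continuing $X$ as a marked
particle if it disappears. On ${\cal G}$, outside an event whose probability
tends to zero as $\tau\to\infty$, either $U'\ge U+v$ or
$w'(U+3v)\ge e^kw'(U+v)$. In the second case \eqref{Vprop} gives
\[
V'(U')-V'(U+v)\le w'(U+v)e^{\Delta-U-v}\le e^{\Delta+2v-k}\,V'(U+v).
\]
Thus $V'(U')\le e^\Psi V'(U+v)$ on ${\cal G}$, where $0\le\Psi\le\Delta$, and
$\Psi\le\log(1+e^{\Delta+2v-k})$ outside the small event. Since
$S_\tau/\tau\to2M$ in $L^1$, we can arrange that $\E\Psi\le v/8$. Also
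$\E\Delta^2e^{2\Delta/D}=O(D^{2-\a})$, so that
\[
\big(\E e^{\theta\Psi/(1-\theta)}\big)^{1-\theta}
\le\exp\{\theta v/8+O(D^{-\a})\}\le e^{\theta v/4}.
\]
H\"older's inequality now gives \eqref{lyap}.

\smallskip\noindent{\it Step 3: conclusion.}
By \eqref{S2}, w.o.p.\ all exceptional particles lie to the right of $-C_1L$ up
to time $18L/m$, where $C_1$ depends only on $p$. Choose $T=18/m+2C_1/v$.
Again by \eqref{S2}, there is a constant $C_2$ such that w.o.p.\ none reaches
$-C_2L$ during the stage, and none that starts to the right of $C_2L$ reaches
the origin.

For each of the $O(L)$ others, iterate \eqref{lyap} in steps of length $\tau$,
from a time in $[17L/m,18L/m]$ until time $TL$. Initially
$V(U)\le e^{C_1L/\tau}$. So the final value of $V(U)^\theta$, on the event that
${\cal G}$ occurs at every step, has expectation at most $CD$. By Markov's
inequality and \eqref{relax}, w.o.p.\ a surviving particle ends with
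$V(U)\le e^{\delta L}$ and $w(U)\ge e^{-2\delta L}$. Then $U\ge-3\delta L$ by
\eqref{Vprop}, so $X\ge b-3\delta\tau L>-L$. \qed

\noindent{\bf Proof of Proposition~\ref{sharp}.}
Fix $t$ and $L\in[N^\gamma,\bar N]$. If $t\le L/(8M)$, construct $\zeta$ and
$\zeta'$ with the single threshold $D=N^{-\vep}L$. Then \eqref{dens} and
\eqref{zeta} hold with $L_j=L$, and by \eqref{S2} the state at time $t$ is
$(0,L)$-confined w.o.p. Otherwise let $J\ge1$ be the least integer for which
$L_0=t/(T(2^J-1))\le L$. Then $L_0\ge L/C$, and we apply Lemma~\ref{stage} $J$
times. In both cases the state at time $t$ is w.o.p.\ $(z,L)$-confined for some
$|z|\le CN$.

To the left of $z-L$ we then have $\eta_t\subset\zeta$. There are $\lesssim1$
particles to the left of $-\bar N$. So by \eqref{zeta}, $h_t(x)-x/2$ cannot
attain its minimum to the left of $z-2L$. With the mirror statement this gives
$|Z_t-z|\le2L$. Every misplaced site at distance more than $3L$ from $Z_t$ is
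therefore a particle of $\zeta$ or a hole of $\zeta'$.

Now \eqref{dens} gives \eqref{onesite}. The first assertion, at integer times,
follows from \eqref{zeta} by a union bound over $t$ and dyadic $L$, because
$\gamma$ and $\vep$ are arbitrarily small. Between integer times, all heights
change by $\lesssim1$, by \eqref{unit}. The bound just proved then shows that
the minimizer also moves by $\lesssim1$, and the assertion extends to all $t$.
\qed

\begin{cor}\label{speed}
Simultaneously for all times and all $L,\tau\ge1$:
\begin{enumerate}
\item[(i)] every interval of length $L$ contains $\lesssim L^{2-\a}$ misplaced
sites;
\item[(ii)] $|Z_{s+\tau}-Z_s|\lesssim\tau^{2-\a}$;
\item[(iii)] $h_t(0)\lesssim N^{2-\a}$.
\end{enumerate}
\end{cor}

\proof For (i), sum over dyadic distances from the shock.

For (ii), we saw that $Z$ moves by $\lesssim1$ in unit time, so we may assume
that $s$ and $\tau$ are integers and that $\tau$ is at least a small power of
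$N$. Let $x_\pm=Z_s\pm4M\tau$. By (i), (C1), (C2) and \eqref{S1}, the number of
particles which cross $x_-$ during $[s,s+\tau]$ is $\lesssim\tau^{2-\a}$. So is
the number of holes which cross $x_+$. The number of particles in $(x_-,x_+]$
at time $s+\tau$ is thus $4M\tau$, up to an error $\lesssim\tau^{2-\a}$. Now
apply (i) at time $s+\tau$.

For (iii), use (i) and (ii) on $[-4MN,0]$, and (C1) and \eqref{S1} further to
the left. \qed

\section{Motion of discrepancies}\label{Disc}

Put
\begin{equation}
\ell=N^{H/10},\qquad\tau_0=\ell^{\a-1},\qquad\nu=(\a-1)^2H^2/1000.
\end{equation}
Then $\tau_0^\kappa\ge N^{10\nu}$. A {\it companion} is a process which is
started, at some time $s$, from an $\F_s$-measurable configuration differing
from $\eta_s$ in at most $N^\nu$ sites, and which uses the same arrows as
$\eta$.

Let $X$ be a discrepancy between two companions, or a particle of $\eta$ that
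keeps its identity. Follow it from a stopping time in steps of length $\tau_0$.
The {\it error} of a step, over which it moves by $\Delta X$, is defined
according to its position at the beginning of the step:
\[
e=\begin{cases}
|\Delta X-m\tau_0|&\text{if }X\le Z-\ell,\\
|\Delta X+m\tau_0|&\text{if }X\ge Z+\ell\text{ and $X$ is a discrepancy},\\
(|\Delta X|-3M\tau_0)^+&\text{otherwise.}
\end{cases}
\]
We put $e=0$ if $X$ has disappeared by the end of the step.

\begin{lemma}\label{errors}
Let $d\ge N^{3\nu}\tau_0$. On the event that $X$ makes no jump longer than $d$
during consecutive steps of total duration $u$, the sum of their errors is
$\lesssim N^{-3\nu}u+d$.
\end{lemma}

\proof Consider a step that starts with $X\le Z-\ell$, and apply
Lemma~\ref{dich} with $k=N^{2\nu}$. The interval $I$ there has length at most
$\tau_0$, and by Corollary~\ref{speed} it lies at distance at least $\ell/2$
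from the shock at the end of the step. By Proposition~\ref{sharp}, it then
contains fewer than $k$ particles of any companion. These statements hold at
all times on a single event of overwhelming probability. By Doob's inequality,
w.o.p.\ the conditional probability of that event is always at least $1-1/N$.
As long as this is so, Lemma~\ref{dich} and \eqref{S1} bound the conditional
mean of $e$ by $Ck^3\tau_0^{1-\kappa}\le N^{-3\nu}\tau_0$. The second case is
the mirror image, and the third follows from \eqref{S1}.

On the event in the lemma, $e$ equals $e'=\min(e,m\tau_0+S^d_{\tau_0})$.
Conditionally on the past,
\[
\E\exp(e'/d)\le1+N^{-3\nu}\tau_0/d+C(\tau_0^2+\tau_0d^{2-\a})/d^2
\le\exp(CN^{-3\nu}\tau_0/d).
\]
The exponential Chebyshev inequality completes the proof. \qed

\begin{lemma}\label{return}
\begin{enumerate}
\item[(a)] Let $r\ge N^H$. Suppose that at time $s$ two companions have exactly
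two discrepancies, of opposite signs, both within distance $\frac{15}{16}mr$ of
$Z_s$. The conditional probability, given $\F_s$, that they still differ at
time $s+r$ is $\lesssim r^{1-\a}$.
\item[(b)] Fix $\delta>0$ and let $t-s\ge\delta N$. Suppose that two companions
have a single discrepancy $X$. With probability tending to one, uniformly,
\begin{align*}
|X_s-Z_s|\le m(t-s)-\delta N&\ \Longrightarrow\ |X_t-Z_t|\le\ell^2,\\
|X_s-Z_s|\ge m(t-s)+\delta N&\ \Longrightarrow\ |X_t-Z_t|\ge\delta N/2.
\end{align*}
\end{enumerate}
\end{lemma}

\proof Let $U_i$ be the distance of a discrepancy from the shock at the
beginning of step $i$. Let $\bar e_i$ be the error of that step plus the
distance moved by the shock. By Corollary~\ref{speed}(ii), Lemma~\ref{errors}
also holds for the $\bar e_i$. We have
\begin{equation}\label{rec}
|U_{i+1}-U_i+m\tau_0|\le\bar e_i\ \text{ if }U_i\ge\ell,\qquad
U_{i+1}\le2\ell+\bar e_i\ \text{ if }U_i<\ell.
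\end{equation}
An incomplete step, placed at the beginning, has a negligible effect.

(a) Take $d=rN^{-\vep}$ with $\vep$ small. The conditional probability that an
arrow longer than $d$ touches one of the discrepancies is at most
$Cr^{1-\a}N^{2\vep}$. Suppose that this does not happen and that they survive.
Then w.o.p.\ their errors add up to $o(r)$. By \eqref{rec}, the larger
$\bar U_i$ of their two distances satisfies
\[
\bar U_{i+1}\le\bar U_i-m\tau_0+3\ell\,\one\{\bar U_i\le3\ell\}+\text{errors}.
\]
Summing, we find at least $r/(C\ell)\ge\ell^9/C$ steps with $\bar U_i\le3\ell$.
In each of these, with conditional probability at least
$p(-6\ell)/C\ge\ell^{-3}/C$, the first arrow to touch either discrepancy joins
the two. So w.o.p.\ they do not survive.

(b) For each dyadic $u\ge\ell^{3/2}$, apply Lemma~\ref{errors} to the last $u$
units of time, with $d=uN^{-\nu}$. The probability of a longer jump is at most
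$Cu^{1-\a}N^{2\nu}$, and the sum of these bounds is $o(1)$. So with probability
tending to one, for every $u\ge\ell^{3/2}$, the errors of the last $u$ units of
time add up to at most $N^{-\nu/2}u$. The second implication follows from
\eqref{rec} by induction. Under the hypothesis of the first, \eqref{rec} shows
that some step has $U_i<\ell$. Applying \eqref{rec} from the last such step
onward gives $|X_t-Z_t|\le\ell^2$. \qed

Now let $N^H\le r\le N$, and consider a time interval $[s,s+\tau]$ with
\begin{equation}\label{slice}
r^{\a-1}N^\nu\le\tau\le2r^{\a-1}N^\nu,\qquad z=Z_s.
\end{equation}
During this interval the shock moves by $\lesssim r^{2-\a}$. So
Corollary~\ref{speed}(i) gives, at all these times,
\begin{equation}\label{weight}
\sum_{y\text{ misplaced with respect to }z}(r+|y-z|)^{-\a}\lesssim r^{2-2\a}.
\end{equation}
The next lemma says that, far from the shock, heights are simply transported at
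speed $m$ and raised by long jumps.

\begin{lemma}\label{transport}
Let $B(x)$ be the number of arrows during $[s,s+\tau]$ with tail in
$(z,\infty)$ and head in $(-\infty,x]$. Then
\[
\sup_{x\le z-mr/4}\big|h_{s+\tau}(x)-h_s(x-m\tau)-B(x)\big|\lesssim1.
\]
\end{lemma}

\proof For $x<-\bar N$ all three terms are $\lesssim1$, so it suffices to fix
$x\ge-\bar N$. The difference of the two heights is the net number of particles
which cross the line $x_u=x-m(s+\tau-u)$ from right to left.

Put $d'=r^{\a-1}$ and $d=d'N^{-\nu}$. Let particles keep their identities, and
cut their trajectories into pieces at the {\it big} jumps, those longer than
$d$. Each piece begins at a stopping time, and w.o.p.\ only polynomially many
pieces come near the line. By \eqref{S2}, a piece that meets the line stays
within distance $O(\tau)$ of it, and so to the left of $Z-\ell$. By
Lemma~\ref{errors} and \eqref{S2}, it then deviates by less than $d'$ from
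motion at speed $m$. So only pieces that begin within distance $d'$ of the line
can cross it. By Proposition~\ref{sharp}, $\lesssim1$ of these begin at time
$s$.

It remains to count the big jumps that cross the line or land within distance
$d'$ of it. Consider first those that start at or to the left of $z$. To the
left of $z-mr/8$, each interval of length $d'$ holds $\lesssim1$ particles, so
the particles there make such jumps at a total rate $\lesssim d^{-\a}$. The
remaining ones do so at a rate $\lesssim r^{2-2\a}$, by \eqref{weight}. Since
$\tau(d^{-\a}+r^{2-2\a})=O(1)$, (C2) shows that there are $\lesssim1$ such
jumps.

The jumps that start to the right of $z$ agree with the arrows counted by
$B(x)$, with two kinds of exception. Arrows from $(z,\infty)$ with head in
$[x-m\tau-d',x+d']$ have mean number $O(\tau^2r^{-\a})=O(1)$. Arrows counted by
$B(x)$ which are not effective have an endpoint misplaced with respect to $z$,
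so their compensator is $\lesssim\tau r^{2-2\a}=O(1)$ by \eqref{weight}. Thus
there are $\lesssim1$ exceptions. \qed

\section{Statement and proof of the main result}\label{Res}

Write $\tilde{\cal N}_{x,y}$ for the compensated Poisson processes. For
$y\le0<x$ put
\[
\varphi_{x,y}(u)=\one\{x\le mu\}-\one\{|y|\le mu\},
\]
and put $\varphi_{x,y}=0$ for all other pairs. Define
\begin{equation}
W_t=\sum_{x,y}\int_0^t\varphi_{x,y}(t-s)\,d\tilde{\cal N}_{x,y}(s).
\end{equation}
This depends on the arrows alone.

\begin{thm}\label{general}
Under \eqref{mono}--\eqref{drift}, $t^{-H}(Z_t-W_t)\to0$ in probability as
$t\to\infty$.
\end{thm}

We take $N=t$, and first replace $Z_t$ by a combination of monotone functions.
Let $R=\lfloor\ell^3\rfloor$, let $\bar h(x)$ be the average of $h$ over the
sites of $[x-R,x+R]$, and put
\[
F_\rho(\eta)=\min_{x\in\Z}\{\bar h(x)-\rho x\},\qquad
\hat Z=3(F_{1/3}-F_{2/3}).
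\]
The functions $F_\rho$ are monotone. On $\X_0$ we have $h^*(x)=h(-x)+x$, so
$F_\rho(\eta^*)=F_{1-\rho}(\eta)$. Hence $\E\hat Z(\eta_t)=0$.

\begin{lemma}\label{smooth}
W.o.p.\ $\hat Z(\eta_t)=Z_t+O(R)$, and the following holds for every
configuration differing from $\eta_t$ in at most two sites. Filling an empty
site $y$ changes $\hat Z$ by $-1+o(1)$ if $|y-Z_t|\le\ell^2$, and does not
change $\hat Z$ if $|y-Z_t|\ge4R$.
\end{lemma}

\proof By Corollary~\ref{speed}(i), $\bar h(x+1)-\bar h(x)$ is within $o(1)$ of
the fraction of $[x-R,x+R]$ lying to the right of $Z_t$, uniformly in $x$. So
this fraction is $\rho+o(1)$ at every minimizer for $F_\rho$. In particular
$F_\rho=h_t(Z_t)-\rho Z_t+O(R)$. Filling $y$ raises $\bar h(x)$ by the fraction
of the same window lying in $[y,\infty)$. At the minimizers, before and after
the change, this is $\rho+o(1)$ if $|y-Z_t|\le\ell^2$. If $|y-Z_t|\ge4R$ it is
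either $0$ or $1$, and is the same for both values of $\rho$. \qed

For $F$ equal to $F_{1/3}$, $F_{2/3}$ or $\hat Z$, let $g_s=P_{t-s}F$. The
martingale $g_s(\eta_s)$ gives the representation
\begin{equation}\label{mart}
F(\eta_t)-\E F(\eta_t)=\sum_{x,y}\int_0^t\psi_{x,y}(s)\,d\tilde{\cal N}_{x,y}(s),
\end{equation}
where
\[
\psi_{x,y}(s)=\eta_{s-}(x)(1-\eta_{s-}(y))\,[g_s(\eta_{s-}^{x,y})-g_s(\eta_{s-})].
\]
By Lemma~\ref{monot}, $|\psi_{x,y}|\le6$. The total jump rate is integrable, so
the integral converges in $L^2$.

Divide time into {\it blocks} $r<t-s\le2r$, with $r=N/2,N/4,\dots$ and
$r\ge N^H$. This leaves a final interval of length at most $2N^H$. In the block
of scale $r$, call an arrow {\it short} if its length is at most $mr/8$, and
{\it long} otherwise.

\begin{prop}\label{short}
The short arrows of all the blocks contribute $O(N^{2H-\nu/2})$ to the variance
of \eqref{mart}.
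\end{prop}

\proof It suffices to treat $F=F_\rho$. Cut the block of scale $r$ into {\it
slices} $[s,s+\tau]$ as in \eqref{slice}. A short arrow in a slice is {\it
inner} if its tail is within distance $mr/2$ of $z=Z_s$, and {\it outer}
otherwise. Integrals over disjoint sets of arrows are orthogonal, so we may
estimate the pieces separately.

We use an inequality of Efron--Stein type. Let ${\cal A}$ be an
$\F_u$-measurable set of pairs $(x,y)$, and let ${\cal I}$ be the part of
\eqref{mart} due to ${\cal A}$ and to a time interval $[u,u']$. Let
$\tilde\eta$ be the process obtained by replacing these arrows with independent
copies. Put $Y=g_{u'}(\eta_{u'})$ and $\tilde Y=g_{u'}(\tilde\eta_{u'})$. Then
\begin{equation}\label{ES}
\E\,{\cal I}^2\le\tfrac12\E(\tilde Y-Y)^2=\E\big((\tilde Y-Y)^+\big)^2.
\end{equation}
Indeed, let ${\cal H}$ be generated by $\F_u$ and the other arrows in $[u,u']$.
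Then $\E[{\cal I}\mid{\cal H}]=0$ and $\E[Y{\cal I}]=\E\,{\cal I}^2$. Hence
$\|{\cal I}\|_2\le\|Y-\E[Y\mid{\cal H}]\|_2$, which is \eqref{ES}.

The process $\tilde\eta$ has the same law as $\eta$, so our estimates apply to
both. By Lemma~\ref{monot}, $|\tilde Y-Y|\le\sup|\tilde h_{u'}-h_{u'}|$. This
has polynomially bounded moments, so in \eqref{ES} we may restrict to events
of overwhelming probability. We regard a discrepancy at an endpoint of a
replaced arrow, or of a copy, as newly created there. At all other arrows the
discrepancies move as in the basic coupling. Below, $\vep>0$ is arbitrarily
small.

\smallskip\noindent{\it Outer arrows.}
Replace the outer arrows of one slice. The arrows counted by $B(x)$ in
Lemma~\ref{transport} are long, so they are the same for both processes. That
lemma and its mirror image give $|\tilde h_{s+\tau}(x)-h_{s+\tau}(x)|\lesssim1$
for $|x-z|\ge mr/4$.

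To extend this bound to all $x$, we count the discrepancies that end within
distance $mr/4$ of $z$. They were created at distance at least $3mr/8$. By
\eqref{S2}, w.o.p.\ no discrepancy travels a distance $mr/8$ during the slice
using only jumps of length at most $rN^{-\nu}$. Each of them has therefore made
a longer jump which landed within distance $3mr/8$ of $z$. A discrepancy at $y$
makes such jumps at a rate at most $CN^{2\nu}(r+|y-z|)^{-\a}$, and $y$ is
misplaced with respect to $z$ in one of the two processes. By \eqref{weight},
the compensator of these jumps is $\lesssim\tau N^{2\nu}r^{2-2\a}=O(1)$. So
there are $\lesssim1$ such discrepancies, and $|\tilde Y-Y|\lesssim1$.

The outer arrows of the whole block thus contribute at most
\begin{equation}\label{outer}
N^\vep r/\tau\le r^{2-\a}N^{\vep-\nu}.
\end{equation}

\noindent{\it Inner arrows.}
Subdivide the slice into intervals $[u,u']$ of length between $1/2$ and $1$,
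and replace the inner arrows of one such interval. By \eqref{unit},
$\sup|\tilde h_{u'}-h_{u'}|\le N^\vep$ w.o.p.

Discrepancies are created only by effective arrows within distance $5mr/8$ of
$z$. The rate of these is $\lesssim r^{2-\a}$, by \eqref{weight}. By
\eqref{S1}, the probability that some discrepancy ends further than $3mr/4$
from $z$ is therefore at most $N^\vep r^{2-2\a}$. This event contributes at
most $N^{3\vep}r^{2-2\a}$ to \eqref{ES}.

On its complement, $\tilde h_{u'}=h_{u'}$ further than $3mr/4$ from $z$. Form
$\eta^+$ from $\eta_{u'}$ by filling $N^\vep$ empty sites in
$[z-\frac78mr,z-\frac34mr)$ and emptying as many occupied sites in
$(z+\frac34mr,z+\frac78mr]$. This is possible w.o.p. Then $\tilde h_{u'}\le h^+$,
so Lemma~\ref{monot} gives
\[
\tilde Y-Y\le g_{u'}(\eta^+)-g_{u'}(\eta_{u'}).
\]
Pass from $\eta_{u'}$ to $\eta^+$ by changing one pair of sites at a time. Each
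change increases $g_{u'}$ by at most the probability that the pair of
discrepancies survives until time $t$. Since $t-u'\ge r$,
Lemma~\ref{return}(a) bounds this by $\lesssim r^{1-\a}$. Hence
$(\tilde Y-Y)^+\lesssim N^\vep r^{1-\a}$.

The inner arrows of the block thus contribute at most
\begin{equation}\label{inner}
CN^{3\vep}r^{3-2\a}\le Cr^{2-\a}N^{3\vep-H(\a-1)}.
\end{equation}
Summing \eqref{outer} and \eqref{inner} over the blocks proves the
proposition. \qed

\noindent{\bf Proof of Theorem~\ref{general}.}
By Lemma~\ref{smooth} it is enough to show that
$\E(\hat Z(\eta_t)-W_t)^2=o(N^{2H})$. Use \eqref{mart} with $F=\hat Z$. The
final interval contributes $O(N^H\log^2N)$, by Lemma~\ref{conc} and a direct
bound for $W_t$. Short arrows do not occur in $W_t$, and
Proposition~\ref{short} disposes of their part in \eqref{mart}. It remains to
estimate the sum over the blocks of
\begin{equation}\label{long}
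\E\int\sum_{|x-y|>mr/8}p(y-x)\big(\psi_{x,y}(s)-\varphi_{x,y}(t-s)\big)^2\,ds.
\end{equation}

Pairs with an endpoint misplaced with respect to $0$ have total rate at most
$Ch_s(0)r^{-\a}$. By Corollary~\ref{speed}(iii) they contribute at most
$N^{2H+\vep}\sum_rr^{1-\a}=o(N^{2H})$.

For the other pairs the summand vanishes unless $y\le0<x$, and then the arrow
is effective. The long arrows with $y\le0<x$ have total rate $O(r^{1-\a})$. Fix
$\delta>0$. The times with $t-s\le\delta N$ contribute at most
$C(\delta N)^{2H}$. So do the pairs, at the remaining times, for which $x$ or
$|y|$ is within $\delta^2N$ of $m(t-s)$.

For any other pair, carry out the jump by first filling $y$ and then emptying
$x$. Each of these changes produces a single discrepancy between two
companions. By Corollary~\ref{speed}(ii), $|Z_s|=o(N)$ w.o.p. So
Lemmas~\ref{return}(b) and~\ref{smooth} show that, with probability tending to
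one, the first change alters $\hat Z$ at time $t$ by
$-\one\{|y|\le m(t-s)\}+o(1)$, and the second by $\one\{x\le m(t-s)\}+o(1)$.
These alterations are bounded, and $\psi_{x,y}(s)$ is the conditional mean of
their sum. Thus $\psi_{x,y}(s)-\varphi_{x,y}(t-s)$, restricted to the event
that the arrow is effective, tends to zero in $L^2$, uniformly over these pairs
and times.

The sum of \eqref{long} is therefore at most $(C\delta^{2H}+o(1))N^{2H}$, and
$\delta$ is arbitrary. \qed

\section{Applications}\label{App}

\noindent{\bf Proof of Theorem~\ref{main}.}
Part (a) is contained in Corollary~\ref{speed}(i).

For (b), by Theorem~\ref{general} we may replace $Z$ with $W$. Put
\[
\Gamma(u)=\sum_{z>u}(z-u)p(-z)\sim\frac{a\,u^{1-\a}}{\a(\a-1)}.
\]
Up to rounding, the arrows with $x>u$ and $y<-u'$ have total rate
$\Gamma(u+u')$. For $y\le0<x$ we have
$\varphi_{x,y}(u)=\one\{|y|>mu\}-\one\{x>mu\}$. So for $s\le t$,
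\[
\E\,W_sW_t=2\int_0^s\big[\Gamma(m(t-u))-\Gamma(m(t+s-2u))\big]\,du+O(1).
\]
Replace $s,t$ by $Ns,Nt$ and divide by $N^{2H}$. The limit is
\[
\frac{2a\,m^{1-\a}}{\a(\a-1)}\int_0^s\big[(t-u)^{1-\a}-(t+s-2u)^{1-\a}\big]\,du,
\]
which equals \eqref{cov}. A linear combination of the $W_{Nt_i}$ is a
compensated Poisson integral of a bounded function, whose support has intensity
$O(N^{2H})$. All its cumulants are therefore $O(N^{2H})$. After the
normalization by $N^{-H}$, those of order three and higher tend to zero. This
proves (b).

For (c), Lemma~\ref{return}(b) shows that the second class particle is within
$t^{H/5}$ of $Z_t$ at time $t$, with probability tending to one.

For (d), part (b) gives $\P(|x_N-Z_N|\le2N^{H/2})\to0$. By \eqref{onesite},
with probability tending to one no site in a fixed window around $x_N$ is
misplaced. So the window is full if $Z_N<x_N$ and empty otherwise. \qed

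Finally, \eqref{cov} gives, for $s<t$,
\[
\frac{\E(G_t-G_s)^2}{\sigma^2}
=2(t-s)^{2H}-2(t^{2H}-s^{2H})+2(s+t)^{2H}-2^{2H}(s^{2H}+t^{2H}).
\]
Let $s\to\infty$ with $t-s$ fixed. Since $2H<1$, the right side tends to
$2(t-s)^{2H}$. This is the convergence to fractional Brownian motion stated in
the introduction.

\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

We prove Lemma~\ref{finite} by a finite particle version of the entropy method
of \cite{GPV}. Let the particles keep their identities. The displacement of
each is the sum of its attempted jumps minus the sum of its suppressed ones.
The attempted jumps form a random walk with mean $m$. By truncation at
$\tau^{1/\a}$, its expected maximal deviation from $mt$ up to time $\tau$ is
$O(\tau^{1/\a})$.

Let $f_t$ be the law of $A_t$, and put
\[
{\cal D}(f)=\sum_B\ \sum_{x\in B,\,y\notin B}p(y-x)
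\big(\sqrt{f(B^{x,y})}-\sqrt{f(B)}\big)^2.
\]
The chain $A_t$ has bounded rates and leaves counting measure invariant. Hence
\begin{equation}\label{ent}
\int_0^\tau{\cal D}(f_t)\,dt\le-\sum_Bf_\tau(B)\log f_\tau(B)\le Ck\log(2+\tau).
\end{equation}
For the first inequality, differentiate
$\sum_B[(f_t(B)+\vep)\log(f_t(B)+\vep)-\vep\log\vep]$, use
$u\log(u/u')-u+u'\ge(\sqrt u-\sqrt{u'})^2$, and let $\vep\to0$. The second
holds because $A_\tau$ is determined by at most $k$ displacements, each with
mean absolute value at most $M\tau$.

Let $b_d(t)$ be the expected number of pairs of particles at distance $d$. Then
$b_d\le k$ and $\sum_{d\ge1}b_d\le k^2$. For $1\le d,d'\le n$, exchanging the
sites $x+d$ and $x+d'$ maps the sets containing $\{x,x+d\}$ bijectively onto
those containing $\{x,x+d'\}$. Since
$f(B)\le2f(B')+2(\sqrt{f(B)}-\sqrt{f(B')})^2$, and $p(-z)\ge n^{-3}/C$ for
$1\le z\le n$, we obtain $b_d\le2b_{d'}+Cn^3{\cal D}(f_t)$. Averaging over $d'$
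gives
\[
b_d\le2k^2/n+Cn^3{\cal D}(f_t),\qquad1\le d\le n.
\]
By \eqref{ent}, the expected total length of the suppressed jumps is therefore
\[
\int_0^\tau\sum_z|z|p(z)\,b_{|z|}(t)\,dt
\le C\big(k^2\tau/n+kn^3\log(2+\tau)+k\tau n^{1-\a}\big).
\]
With $n=\lceil\tau^{1/5}\rceil$ this is at most $Ck^2\tau^{1-2\kappa}$. Also
$1/\a\le1-2\kappa$. The lemma follows from Markov's inequality. \qed

\end{document}
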